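\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arctanh}{arctanh}

\title{\textbf{Analytic Janus and $S^4$ solutions\\ with an arbitrary number of matter multiplets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

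\begin{abstract}
\noindent We solve the BPS equations for curved domain walls in five-dimensional $\cN=4$ supergravity with gauge group $\U(1)\times\SU(2)\times G_F$ and any number of vector and tensor multiplets. We keep all $3n+1$ scalars that are neutral under the Cartan subgroup of $\SU(2)\times G_F$, and show that the BPS system is equivalent to a linear equation for a particle in $\R^{2,n}$. For marginal or relevant multiplets this gives, in closed form, $2n$-parameter families of regular Janus solutions and $n$-parameter families of regular $S^4$ solutions. The recent $\cN=2^*$ solutions of Gautason belong to a model with $n=3$ which uplifts to type IIB supergravity. In that model we determine the exact range of regular Janus solutions, extend each of them to an arbitrary Einstein--Maxwell slice, and find a three-parameter family of supersymmetric wormholes with two $S^4$ boundaries.
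\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric domain walls with curved slices describe two kinds of configurations in a holographic gauge theory. With AdS$_4$ slices and two asymptotic regions they are Janus solutions, dual to conformal interfaces \cite{Bak}. With $S^4$ slices they describe massive theories on the sphere, where holography can be tested against localization. Their BPS equations are non-linear, and for a long time closed-form solutions were available only for highly symmetric interfaces \cite{DEG,BGPSM}. The duals of the $\cN=2^*$ theory on $S^4$ \cite{BEFP} and of interfaces with a position-dependent mass \cite{Arav} were constructed numerically.

Recently Gautason \cite{Gautason} solved the curved domain wall equations of a six-scalar truncation of maximal $\SO(6)$ gauged supergravity. He noticed that two combinations of the fields obey $\partial_s^2\ell_\pm=\ell_\pm$ in a suitable radial coordinate $s$, and deduced a hidden integral of motion which equals the $\cN=2^*$ mass $\mu$. The result is a family of Janus solutions with three parameters $(\cJ,\mu,\gamma)$ and a family of $S^4$ solutions with one. The latter was found independently by Gibson \cite{Gibson}. It was not clear whether this solvability is peculiar to the six-scalar model. The range of regular Janus solutions was also determined only on the two planes $\mu=0$ and $\cJ=0$.

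In this paper we show that the solvability is a property of half-maximal supergravity and survives the addition of arbitrarily many vector and tensor multiplets. We take the coordinate $s$ and the idea of looking for linear equations from \cite{Gautason}. The new step is to assemble \emph{all} scalars and the warp factor into a single vector $p(s)\in\R^{2,n}$. The BPS equations then become
\be
\partial_s^2p=-\xi^2p\,,
\ee
together with two conditions on the initial data, where the constant matrix $\xi$ generates the $\U(1)$ gauge symmetry. The functions $\ell_\pm$ are two components of $p$, and the hidden integral is the momentum along the kernel of $\xi$.

The metric depends only on the norm $p\cdot p$, which makes global questions tractable. A solution with two AdS$_5$ ends is regular exactly when $p\cdot p$ stays positive. This implies a sharp bound on the mass, $|\mu|<0.8335\ldots$, for every matter content. A spherical wall caps off smoothly only where $p$ passes through the origin.

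For the model with $n=3$ that contains the six-scalar truncation, we obtain three results that go beyond \cite{Gautason} within type IIB supergravity. The first is the full regular region in $(\cJ,\mu,\gamma)$, given in \eqref{ystar}. It shows that a non-zero mass bounds the jump of the gauge coupling. The second is that the AdS$_4$ slice of any of these solutions can be replaced by any solution of four-dimensional Einstein--Maxwell theory with a cosmological constant, at the price of turning on five-dimensional vector and tensor fields. For the AdS$_5$ vacuum this is the reduction of Park, Pope and Sadrzadeh \cite{PPS}, and a larger truncation is known around the half-BPS solutions \cite{RS}. The existence of such reductions is expected on general grounds \cite{GV,CJPW}, and we give the explicit ansatz. The third is a three-parameter family of supersymmetric Euclidean wormholes, which have a real five-dimensional metric and a complex dilaton.

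Let us also say how our setting relates to earlier work on half-maximal supergravity. Its supersymmetric AdS$_5$ vacua were classified in \cite{LTZ}, and its flat domain walls were studied in \cite{BCT} as a model for general holographic $\cN=2$ SCFTs. Janus solutions with four supercharges have been found numerically in particular gaugings \cite{Karndumri}. The solutions below have eight. Models with more tensor multiplets have been proposed as descriptions of orbifold quiver theories \cite{CGWZ}, but we know of no proof that they are consistent truncations. For $n>3$ our results are therefore statements about five-dimensional supergravity.

In Section~\ref{sec:model} we introduce the model. In Section~\ref{sec:walls} we derive and solve the BPS equations, verify the equations of motion, and add the Maxwell field. Sections~\ref{sec:janus} and \ref{sec:sphere} treat AdS$_4$ and $S^4$ slices, and Section~\ref{sec:discussion} lists what remains open. An appendix embeds the six-scalar model and computes the running of the masses in the ten-scalar model.

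\section{The half-maximal model}\label{sec:model}

We consider $\cN=4$ gauged supergravity in five dimensions \cite{DHZ,SW} with a fully supersymmetric AdS$_5$ vacuum of radius $L=1$ and gauge group $\U(1)\times\SU(2)\times G_F$, where the flavor group $G_F$ is compact. The embedding tensor consists of the structure constants and a generator $\xi$ of the $\U(1)$ \cite{LTZ}. We keep all bosonic fields that are invariant under the Cartan subgroup of $\SU(2)\times G_F$, which is a consistent truncation. If $G_F$ has rank $n_V$ and there are $n_T$ pairs of tensor multiplets, the scalar manifold is
\be
\SO(1,1)\times\frac{\SO(3,n)}{\SO(3)\times\SO(n)}\,,\qquad n=2n_T+n_V\,.
\ee

It is best to avoid coordinates on this space. Let $\V=\R^{3,n}$, with a dot product that has three positive and $n$ negative directions. The Cartan generator of $\SU(2)$ defines a vector $\zeta\in\V$ with $\zeta\cdot\zeta=1$, and $\xi$ is an antisymmetric map on $\V$ with $\xi\zeta=0$. A vector orthogonal to $\zeta$ can be written as $p=(p_0,p_I,\vec x)\in\CC\oplus\CC^{n_T}\oplus\R^{n_V}$, with
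\be\label{norm}
p\cdot p=|p_0|^2-\sum_I|p_I|^2-\vec x^{\,2}\,,\qquad \xi p=(ip_0,\,iq_Ip_I,\,0)\,.
\ee
The charges $q_I>0$ are arbitrary. The scalars are a real field $\alpha$ and a positive-definite three-plane $E\subset\V$, for which we choose an orthonormal frame $v_i$, $i=1,2,3$. We write $u^\perp$ for the part of a vector $u$ orthogonal to $E$ and define
\be\label{dressed}
\zeta=\zeta_iv_i+\zeta^\perp\,,\qquad v_i\cdot\xi v_j=\epsilon_{ijk}\xi_k\,,\qquad \eta_i=(\xi v_i)^\perp\,.
\ee
The orientation of the frame is fixed by continuity from $E=\R\zeta\oplus\CC$, where we require $\zeta_i\xi_i=+1$. Note that the dot product is negative definite on $E^\perp$.

In this notation the action for the metric and the scalars is
\be\label{action}
\begin{split}
S&=\frac1{16\pi G_N}\int\star\Big(R-12(\partial\alpha)^2+(\partial_\mu v_i)^\perp\cdot(\partial^\mu v_i)^\perp-\mathcal P\Big)\,,\\
\mathcal P&=-4\e^{4\alpha}-8\e^{-2\alpha}\zeta_i\xi_i-\e^{-8\alpha}\eta_i\cdot\eta_i\,.
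\end{split}
\ee
The sixteen supercharges form an $\SO(3)$ doublet $\epsilon$ of Dirac spinors, on which the Pauli matrices $\sigma_i$ act. When the form fields vanish, the Killing spinor equations are
\be\label{susy}
\begin{split}
\nabla_\mu\epsilon+\tfrac14(v_i\cdot\partial_\mu v_j)\sigma_i\sigma_j\epsilon&=\tfrac12\gamma_\mu W\epsilon\,,\\
(\slashed\partial\alpha)\epsilon&=-\tfrac14(\partial_\alpha W)\epsilon\,,\\
(\slashed\partial v_i)^\perp\sigma_i\epsilon&=N\epsilon\,,
\end{split}
\ee
where
\be
W=W_i\sigma_i\,,\qquad W_i=\tfrac13\big(2\e^{2\alpha}\zeta_i+\e^{-4\alpha}\xi_i\big)\,,\qquad N=2\e^{2\alpha}\zeta^\perp-i\e^{-4\alpha}\eta_i\sigma_i\,.
\ee
These are the formulae of \cite{SW}, as summarized in Sections 2 and 3.1 of \cite{BCT}, with $g=2$ and $\Sigma=\e^{-2\alpha}$. We have reversed the sign of the $\SO(5,n)$ metric, rescaled $\xi$ to unit charge, and restricted the $\SO(5)$ gamma matrices to spinors of positive $\SU(2)$ weight. A check on the relative signs is the gradient flow identity $\delta W=\frac16(\sigma_i\,\delta v_i\cdot N+\text{h.c.})$ for $\delta v_i\in E^\perp$.

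\subsection{Vacua and dual operators}

The supersymmetric vacua have $\alpha=0$ and $E=\R\zeta\oplus\CC c$, where $c$ is any vector of positive norm and unit charge. The vector multiplets are dual to flavor current multiplets, whose sources are masses. A tensor pair is dual to a chiral multiplet with a primary of dimension $1+q_I$. Its coupling is relevant for $q_I<1$, marginal for $q_I=1$ and irrelevant for $q_I>1$.

The case $n_V=n_T=q_1=1$ is the sector of maximal $\SO(6)$ gauged supergravity that is invariant under rotations of two planes in $\R^6$ \cite{CGWZ}. Its solutions uplift to type IIB supergravity on $S^5$ \cite{LSW,BHS}, and we call it the IIB model. It has the global symmetry $\SU(1,1)$, acting on $(p_0,p_1)$, and four more scalars than the model of \cite{Gautason}. The embedding of the latter is given in Appendix~\ref{app}.

\section{Curved domain walls}\label{sec:walls}

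We take the scalars to depend only on $r$ and write
\be
\dd s_5^2=\dd r^2+\e^{2A}\dd s_4^2\,,
\ee
where the slices have Ricci tensor $-3\kappa^2g_{ab}$. The symmetry of the slices sets all field strengths and tensor fields to zero, and the radial components of the vectors are pure gauge. We work with AdS$_4$ slices, $\kappa=1$, but display $\kappa$ so that we can later continue to the sphere, $\kappa=i$. We define
\be\label{XM}
\dd s=\e^{-4\alpha}\dd r\,,\qquad X=\e^{2A+4\alpha}\,,\qquad M=\e^{2A-2\alpha}\,,\qquad w_i=(v_i')^\perp\,,
\ee
where a prime denotes $\partial_s$ throughout. The variables $s$ and $X$ are those of \cite{Gautason}.

A wall is supersymmetric if it has Killing spinors built from those of the slice,
\be
\epsilon=\chi_+(r)\otimes\psi_++\chi_-(r)\otimes\psi_-\,,\qquad \gamma_r\psi_\pm=\pm\psi_\pm\,,\qquad \nabla^{(4)}_a\psi_\pm=\tfrac12\kappa\e^{-A}\gamma_a\psi_\mp\,,
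\ee
with $\chi_\pm\in\CC^2$. We do not assume a projector. Equations \eqref{susy} become
\be\label{chi}
\begin{split}
\kappa\e^{-A}\chi_\mp&=(W\mp\partial_rA)\chi_\pm\,,\\
\partial_r\chi_\pm+\tfrac14(v_i\cdot\partial_rv_j)\sigma_i\sigma_j\chi_\pm&=\pm\tfrac12W\chi_\pm\,,\\
\pm(\partial_r\alpha)\chi_\pm&=-\tfrac14(\partial_\alpha W)\chi_\pm\,,\\
(\pm w_i+i\eta_i)\sigma_i\chi_\pm&=2\e^{6\alpha}\zeta^\perp\chi_\pm\,.
\end{split}
\ee
By the first two lines, neither $\chi_+$ nor $\chi_-$ can vanish at any point.

The third line gives $\alpha'\chi_-^\dagger\chi_+=0$. The fourth says that $\chi_+$ and $\chi_-^\dagger$ are right and left eigenvectors of $(w_i+i\eta_i)\sigma_i$ with opposite eigenvalues. Placing the anticommutator of this matrix with $\sigma_k$ between them gives $(w_k+i\eta_k)\chi_-^\dagger\chi_+=0$. Hence $\chi_-^\dagger\chi_+=0$, unless all scalars are constant and the solution is a vacuum.

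We can therefore rotate the frame so that $\sigma_3\chi_\pm=\pm\chi_\pm$. The first line of \eqref{chi} then forces $|\chi_+|=|\chi_-|$, and a rotation about $v_3$ aligns their phases. In this frame the first and third lines read
\be
W_i=\big(\kappa\e^{-A},\,0,\,\partial_rA\big)\,,\qquad \partial_\alpha W_i=\big(0,\,0,\,-4\partial_r\alpha\big)\,.
\ee
The second line gives $\chi_\pm\propto\e^{A/2}$, $v_1\cdot\partial_rv_3=W_1$ and $v_2\cdot\partial_rv_i=0$. The fourth gives $\eta_3=0$ and determines the $w_i$. Altogether the BPS equations are
\be\label{BPS}
\begin{gathered}
\zeta_i=\Big(\frac{\kappa}{\sqrt X},\,0,\,\frac{M'}{2X}\Big)\,,\qquad \xi_i=\Big(\frac{\kappa\sqrt X}{M},\,0,\,\frac{X'}{2X}\Big)\,,\qquad \eta_3=0\,,\\
v_1'=\eta_2-\xi_1v_3\,,\qquad v_2'=-\eta_1\,,\qquad v_3'=\frac{2X}{M}\zeta^\perp+\xi_1v_1\,.
\end{gathered}
\ee
Since $\psi_++\psi_-$ is an arbitrary Dirac Killing spinor of the slice, their solutions preserve eight supercharges.

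\subsection{A linear system}

We rescale the frame by setting
\be
K_1=\sqrt X\,v_1\,,\qquad K_2=\sqrt X\,v_2\,,\qquad K_3=Mv_3\,.
\ee
By \eqref{dressed} and \eqref{BPS} we have $\xi v_1=\eta_1-\xi_3v_2$, $\xi v_2=\eta_2+\xi_3v_1-\xi_1v_3$ and $\xi v_3=\xi_1v_2$. Differentiating the $K_i$ and using $M\xi_1=X\zeta_1$, we find
\be\label{Keq}
\begin{gathered}
K_1'=\xi K_2\,,\qquad K_2'=-\xi K_1\,,\qquad K_3'=2X\zeta-\kappa K_1\,,\\
\xi K_3=\kappa K_2\,,\qquad \zeta\cdot K_1=\kappa\,.
\end{gathered}
\ee
Conversely, the components of \eqref{Keq} along $E$ and $E^\perp$ give back \eqref{BPS}.

Now let $-\kappa p$ be the part of $K_3$ orthogonal to $\zeta$. The fourth equation in \eqref{Keq} expresses $K_2$ in terms of $p$, the third and fifth do the same for $K_1$, and $K_1\cdot K_3=0$ fixes the component of $K_3$ along $\zeta$:
\be\label{Kp}
K_1=p'+\kappa\zeta\,,\qquad K_2=-\xi p\,,\qquad K_3=(p\cdot p')\zeta-\kappa p\,.
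\ee
The first equation in \eqref{Keq} and the conditions $K_1\cdot K_1=K_2\cdot K_2$ and $K_1\cdot K_2=0$ become
\be\label{linear}
\boxed{~p''=-\xi^2p\,,\qquad \xi p\cdot\xi p-p'\cdot p'=\kappa^2\,,\qquad p'\cdot\xi p=0\,.~}
\ee
This is a particle in an inverted harmonic potential with fixed energy and zero $\U(1)$ charge. Both quantities are conserved by the first equation, so they only restrict the initial data.

In the other direction, take any solution of \eqref{linear} orthogonal to $\zeta$, and define $K_i$ by \eqref{Kp}. These vectors are mutually orthogonal, with $K_1\cdot K_1=K_2\cdot K_2=X$ and $K_3\cdot K_3=M^2$, where
\be\label{fXM}
f\equiv p\cdot p\,,\qquad X=\xi p\cdot\xi p=\tfrac14f''+\tfrac12\kappa^2\,,\qquad M^2=\kappa^2f+\tfrac14f'^2\,.
\ee
They satisfy \eqref{Keq}, where the equation for $K_3$ follows from $(p\cdot p')'=2X-\kappa^2$. The general supersymmetric wall is thus
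\be\label{solution}
\boxed{~\dd s_5^2=\Big(\frac XM\Big)^{4/3}\Big(\dd s^2+\frac{M^2}{X}\dd s_4^2\Big)\,,\qquad \e^{6\alpha}=\frac XM\,,\qquad E=\operatorname{span}(K_1,K_2,K_3)\,,~}
\ee
on an interval where $X$ and $M^2$ are positive. The vacuum is the trajectory $p=c\cosh s$ with $c\cdot c=1$. A trajectory whose frame has the wrong orientation solves the theory with the opposite relative sign of the $\U(1)$ and $\SU(2)$ couplings, and should be discarded. This does not happen for the asymptotically AdS$_5$ solutions below, for which $\zeta_i\xi_i\to+1$.

\subsection{Equations of motion}

We now check directly that \eqref{BPS} implies the second-order equations. On the domain wall ansatz the action \eqref{action} reduces to $\int\dd s\,(T+U)$, with
\be
\begin{split}
T&=M'^2+2MM'\frac{X'}{X}+M^2w_i\cdot w_i\,,\\
U&=4X^2-12\kappa^2X+8XM\zeta_i\xi_i+M^2\eta_i\cdot\eta_i\,,
\end{split}
\ee
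and the Hamiltonian constraint is $T=U$. From \eqref{BPS} we have $8XM\zeta_i\xi_i=8\kappa^2X+2MM'X'/X$, and so $T-U=4X^2(\zeta\cdot\zeta-1)=0$. The equations for $X$ and $M$ are
\be
\begin{split}
(2MM')'&=8X^2-12\kappa^2X+8XM\zeta_i\xi_i\,,\\
M''+M(X'/X)'&=4X\zeta_i\xi_i+M(w_i\cdot w_i+\eta_i\cdot\eta_i)\,.
\end{split}
\ee
The first follows from $MM'=Xf'$ and $f''=4X-2\kappa^2$. The second follows by differentiating $M'=2X\zeta_3$ and $X'/X=2\xi_3$, with $\zeta_3'=\zeta_1\xi_1+\zeta^\perp\cdot w_3$ and $\xi_3'=\xi_1^2+\eta_i\cdot\eta_i$.

Varying $v_i$ along $E^\perp$ gives the remaining scalar equations,
\be\label{Eeom}
\big[(M^2w_i)'+M^2\xi\eta_i\big]^\perp+M^2(v_i\cdot v_j')w_j+M^2\epsilon_{ijk}\eta_j\xi_k=4XM\big(\xi_i\zeta^\perp+\epsilon_{ijk}\eta_j\zeta_k\big)\,.
\ee
Differentiating the definitions \eqref{dressed} and using \eqref{BPS}, we obtain
\be
\begin{gathered}
(w_1'+\xi\eta_1)^\perp=\xi_1w_3-\xi_3\eta_2\,,\qquad (w_2'+\xi\eta_2)^\perp=\xi_3\eta_1\,,\\
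\big[(M^2w_3)'\big]^\perp=2XM(2\xi_3\zeta^\perp-\zeta_1\eta_2)\,.
\end{gathered}
\ee
For $i=1,2,3$, both sides of \eqref{Eeom} then equal $4XM$ times $\xi_1\zeta^\perp+\zeta_3\eta_2$, $-\zeta_3\eta_1$ and $\xi_3\zeta^\perp-\zeta_1\eta_2$ respectively. Finally, the only vector sourced by the scalars is the one that gauges $\xi$. Its current is proportional to $w_i\cdot\eta_i=\eta_2\cdot\eta_1-\eta_1\cdot\eta_2=0$.

\subsection{Einstein--Maxwell slices}\label{sec:EM}

The vectors $K_1$ and $K_2$ also determine how to turn on form fields. The model contains the $\U(1)$ gauge field, which we keep at zero, and a $\V$-valued two-form $\cH$. The components of $\cH$ along the kernel of $\xi$ are abelian field strengths, and the others are the tensor fields. Their kinetic term is $-\frac12\e^{-4\alpha}\cH_{\mu\nu}\cdot(\cH-2\cH^\perp)^{\mu\nu}$. For a suitable orientation of spacetime their equations are \cite{DHZ,SW}
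\be\label{forms}
\dd\cH=\xi\,\mathcal G\,,\qquad \dd\mathcal G=0\,,\qquad \mathcal G=\e^{-4\alpha}\star(\cH-2\cH^\perp)\,.
\ee
They also source the $\U(1)$ gauge field through $\cH\wedge\cH$, with the $\V$ indices contracted.

Let $(g_{ab},\cF)$ be any Lorentzian solution of
\be\label{EM}
R_{ab}+3g_{ab}=2\big(\cF_{ac}\cF_b{}^c-\tfrac14g_{ab}\cF_{cd}\cF^{cd}\big)\,,\qquad \dd\cF=\dd{*\cF}=0\,.
\ee
We claim that \eqref{solution} remains a solution when $\dd s_4^2$ is replaced by $g_{ab}$, provided we add
\be\label{Hansatz}
\boxed{~\cH=K_1\,\cF-K_2\,{*\cF}\,.~}
\ee

Indeed $\cH^\perp=0$, and $\star\cF=\dd r\wedge*\cF$ gives $\mathcal G=\dd s\wedge(K_1\,{*\cF}+K_2\,\cF)$. This form is closed, and $\dd\cH=\xi\mathcal G$ reduces to the first two equations in \eqref{Keq}. Because $K_1$ and $K_2$ are orthogonal and have equal norm, the contractions $\cH\wedge\cH$ and $\cH_{\mu\nu}\cdot\cH^{\mu\nu}$ both vanish. Thus neither the $\U(1)$ gauge field nor $\alpha$ is sourced. The source for $E$ contains a factor of $\cH^\perp$ and vanishes too. In the Einstein equations, changing the slice adds $R_{ab}+3g_{ab}$ to the Ricci tensor. The two-form adds $\e^{-4\alpha}\cH_{\mu\rho}\cdot\cH_\nu{}^\rho$ to the source, which equals the right-hand side of \eqref{EM} times $X\e^{-2A-4\alpha}=1$. This proves the claim.

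Each wall is therefore one member of an infinite-dimensional family, which includes for example every dyonic Kerr--Newman--AdS$_4$ slice. The five-dimensional fields are smooth wherever the wall and the four-dimensional solution are. For $p=c\cosh s$, \eqref{Hansatz} is the ansatz of \cite{PPS}.

This construction also explains the hidden integral of motion of \cite{Gautason}. The $\SU(2)$ field strength in \eqref{Hansatz} is $\cF$ and the flavor field strengths are $\vec x^{\,\prime}\cF$. The masses $\vec x^{\,\prime}$ measure how the four-dimensional graviphoton mixes with the flavor vectors, and they are constant because of the Bianchi identity.

\section{Janus solutions}\label{sec:janus}

For $\kappa=1$ the general solution of \eqref{linear} is
\be\label{pJanus}
p_0=a_0\e^{s}+b_0\e^{-s}\,,\qquad p_I=a_I\e^{q_Is}+b_I\e^{-q_Is}\,,\qquad \vec x=\vec\mu\,s-\vec y\,.
\ee
The two constraints are the real and imaginary parts of
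\be\label{constraint}
4\Big(\bar a_0b_0-\sum_Iq_I^2\,\bar a_Ib_I\Big)=1-\vec\mu^{\,2}\,.
\ee
At large $s$ the ratio $p_I/p_0$ contains the terms $a_I\e^{(q_I-1)s}$ and $b_I\e^{-(q_I+1)s}$. These are the fall-offs of a source for an operator of dimension $3+q_I$ and of a vev for the primary. At the other end $a_I$ and $b_I$ exchange roles.

\subsection{Regularity}

By a regular Janus solution we mean a smooth wall with two AdS$_5$ boundaries, at each of which the scalars approach a supersymmetric vacuum. We show that \eqref{pJanus} is regular if and only if
\begin{enumerate}
\item[(i)] $a_I=b_I=0$ whenever $q_I>1$;
\item[(ii)] $|a_0|^2>\sum_{q_I=1}|a_I|^2$ and $|b_0|^2>\sum_{q_I=1}|b_I|^2$;
\item[(iii)] $f(s)=p\cdot p>0$ for all $s$.
\end{enumerate}

Suppose first that the solution is regular. Since $\alpha\to0$ at both ends, $s$ covers the real line. A component with $q_I>1$ would make $X=|p_0|^2-\sum q_I^2|p_I|^2$ negative at one end, which proves (i). The function $X$ is a finite sum of exponentials and $X'/X\to\pm2$, which proves (ii). It follows that $f\to+\infty$ at both ends. At the minimum of $f$ we have $f=M^2>0$ by \eqref{fXM}, which proves (iii).

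Conversely, (i) and (iii) give $X\ge f>0$ and $M^2\ge f>0$, so \eqref{solution} is smooth for all $s$. By (ii), $\e^{-|s|}p$ tends to a vector of unit charge and positive norm at each end. Call the corresponding unit vectors $c_\pm$. Then $X/M\to1$ and $(v_1,v_2,v_3)\to(\pm c_\pm,-ic_\pm,\pm\zeta)$ as $s\to\pm\infty$, which are vacua with $\zeta_3=\xi_3=\pm1$.

Assume now that all $q_I\le1$. The solution \eqref{pJanus} has $2n+4$ real constants. Two are fixed by \eqref{constraint}, and two more are removed by a shift of $s$ and a constant $\U(1)$ gauge transformation. The function $f/\cosh^2s$ depends continuously on the constants, uniformly in $s$, and equals one in the vacuum. The regular solutions therefore form a non-empty $2n$-parameter family. Global symmetries relate some of its members. For distinct charges $q_I<1$ they remove only one phase per tensor pair, so the number of inequivalent parameters grows without bound with $n_T$.

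\subsection{A universal bound on the mass}

Let $s_c=1.1996\ldots$ be the positive root of $s\tanh s=1$. Every regular Janus solution, in every model, obeys
\be\label{bound}
\boxed{~|\vec\mu|<\tanh s_c=0.8335\ldots~}
\ee

To see this, shift $s$ so that $|p_0|$ is smallest at $s=0$, and write $u=p(0)$ and $u'=p'(0)$. Then $\bar u_0u_0'$ is imaginary, and the charge constraint gives
\be\label{CS}
|u_0||u_0'|\le\sum_Iq_I|u_I||u_I'|\,.
\ee
Since $f(0)>0$, the Cauchy--Schwarz inequality implies $|u_0'|^2\le\sum q_I^2|u_I'|^2$. We now average $f$ over $\pm s$, eliminate $|u_0|^2$ with the energy constraint, and use this inequality:
\be
\begin{split}
\tfrac12\big(f(s)+f(-s)\big)\le{}&(1-\vec\mu^{\,2})\cosh^2s-\vec\mu^{\,2}s^2-\sum_I|u_I|^2\big(\cosh^2q_Is-q_I^2\cosh^2s\big)\\
&-\sum_I|u_I'|^2\Big((1-q_I^2)\cosh^2s+q_I^{-2}\sinh^2q_Is-q_I^2\sinh^2s\Big)\,.
\end{split}
\ee
Only $q_I\le1$ contribute. On $0<x\le s_c$ both $\cosh x/x$ and $\sinh x/x^2$ decrease, because $x\tanh x\le1$ and $x\coth x\le s_c^2<2$. Both sums are therefore non-negative at $s=s_c$. Condition (iii) then requires $(1-\vec\mu^{\,2})\cosh^2s_c>\vec\mu^{\,2}s_c^2$, which is \eqref{bound}.

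The bound is sharp. The trajectory $p_0=\sqrt{1-\vec\mu^{\,2}}\cosh s$, $p_I=0$, $\vec x=\vec\mu s$ has $f>0$ whenever \eqref{bound} holds, since $\cosh s/|s|$ is smallest at $s=\pm s_c$.

\subsection{The type IIB family}

In the IIB model, $a=(a_0,a_1)$ and $b=(b_0,b_1)$ are positive vectors in $\CC^{1,1}$, and we shift $s$ so that both have norm $B/4$. By \eqref{constraint} their Hermitian product is real, and by the reversed Schwarz inequality its modulus is at least $B/4$. It must be positive, for otherwise $X(0)\le0$. A $\U(1,1)$ transformation then makes $p_0$ and $p_1$ real, with
\be\label{IIBp}
\ell_\pm\equiv p_0\pm p_1=\sqrt B\cosh(s\pm\delta)\,,\qquad x=\mu s-y\,,\qquad B\cosh2\delta=1-\mu^2\,.
\ee
This is the solution of \cite{Gautason}, with $\cJ=B\sinh2\delta$, $y=\mu\gamma$ and dilaton jump $\Delta\varphi=2\delta$. Its $\SU(1,1)$ images thus exhaust the regular AdS$_4$-sliced supersymmetric Janus solutions of the IIB model.

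Here $X=\frac12(1-\mu^2+B\cosh2s)$ is even and $f=X-(\mu s-y)^2$. Condition (iii) is therefore $|y|<y_*$, where $y_*$ is the minimum of $\sqrt X-|\mu|s$. At the minimum $X'=2|\mu|\sqrt X$. Since
\be\label{Xprime}
X'^2=4X^2-4(1-\mu^2)X+\cJ^2\,,
\ee
this gives $4X^2-4X+\cJ^2=0$. For $\mu\neq0$ the quadratic is negative at $X(0)$, so only its larger root is reached. For $\mu=0$ the larger root is $X(0)$ itself. We conclude that the solution is regular exactly when $|\cJ|<1-\mu^2$ and
\be\label{ystar}
\boxed{~|\mu\gamma|<y_*=\sqrt{\frac{1+\sqrt{1-\cJ^2}}{2}}-\frac{|\mu|}{2}\arccosh\frac{\mu^2+\sqrt{1-\cJ^2}}{\sqrt{(1-\mu^2)^2-\cJ^2}}\,.~}
\ee
At $\cJ=0$ this is the condition $|\gamma|<1/|\mu|-\arctanh|\mu|$ of \cite{Gautason}. At $\mu=0$ one keeps $y$ fixed, and the parameter $Y$ of that paper equals $2y$. As $|\cJ|\to1$ we recover its J-fold range $|Y|<\sqrt2$.

The region is non-empty only if $y_*>0$. At fixed $\mu$ the function $X$ decreases with $|\Delta\varphi|$, so this is an upper bound on the jump of the coupling. At the bound we have $X=\mu^2s^2$ and $X'=2\mu^2s$ for some $s$. Solving for $\mu$ and $B$ gives the curve
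\be
\frac1{\mu^2}=1+2s^2-2s\coth2s\,,\qquad \cosh\Delta\varphi_{\max}=s\sinh2s-\cosh2s\,,\qquad s\ge s_c\,.
\ee
The largest jump vanishes at the mass \eqref{bound} and grows like $\sqrt2/|\mu|$ at small mass. Only massless interfaces can connect arbitrary values of the gauge coupling.

\section{Spherical domain walls}\label{sec:sphere}

As in \cite{BEFP,Gautason}, we pass to $S^4$ slices by setting $\kappa=i$ and allowing the scalars to be complex, while the metric stays real. The plane $E$ is now a non-degenerate subspace of the complexification of $\V$. The steps from \eqref{linear} to the Killing spinors and to the equations of motion are algebraic identities, so they continue to hold. The energy constraint becomes $p'\cdot p'=1+X$. The physical masses are $\vec m=\vec x^{\,\prime}$, with $\vec\mu^{\,2}=-\vec m^2$, so they are real when $p$ is real.

\subsection{Smooth caps}

Suppose the sphere shrinks at $s=0$, with $\alpha$ finite and $E$ non-degenerate. Then $X=M=0$ there, so the $K_i$ are mutually orthogonal null vectors in $E$. In three dimensions such vectors are proportional, and $K_1\ne0$ because $\zeta\cdot K_1=i$. From $\zeta\cdot K_2=0$ we get $K_2=-\xi p=0$. From $K_3\propto K_1$ we learn that $p$ is a multiple of $p'$. A non-zero multiple would give $\xi p'=0$ as well, and then $X$ would vanish identically. Hence $p(0)=0$, and
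\be\label{cap}
\boxed{~p=\Big(u_0\sinh s,\ u_I\frac{\sinh q_Is}{q_I},\ \vec m\,s\Big)\,,\qquad |u_0|^2=1+\vec m^2+\sum_I|u_I|^2\,.~}
\ee
The charge constraint holds automatically, and the phase of $u_0$ is pure gauge.

We now take $p$ real and all $q_I\le1$, and show that every member of this $n$-parameter family is regular. For $s>0$ we have
\be
X=|u_0|^2\sinh^2s-\sum_I|u_I|^2\sinh^2q_Is\ge(1+\vec m^2)\sinh^2s>0\,.
\ee
Then $f''=4X+2$ gives $f'>0$, and $(M^2)'=2Xf'$ gives $M^2>0$. At large $s$ the solution approaches a vacuum, as in Section~\ref{sec:janus}.

Near $s=0$ the functions $X$ and $M^2$ are even, with $X=\lambda s^2+O(s^4)$ and $M^2=\lambda s^4+O(s^6)$, where $\lambda=|u_0|^2-\sum q_I^2|u_I|^2>0$. So $\e^{12\alpha}\to\lambda$ and $M^2/X=s^2+O(s^4)$, and the metric \eqref{solution} closes off smoothly. The plane $E$ is spanned by
\be
K_1\,,\qquad \frac{K_2}{s}\,,\qquad \frac{K_3+isK_1}{s^3}=\frac{(p\cdot p'-s)\zeta+i(sp'-p)}{s^3}\,.
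\ee
These three vectors are analytic and even in $s$, and their Gram determinant $X^2M^2/s^8$ tends to $\lambda^3\neq0$. All scalars are therefore smooth at the cap. With one mass and $u_I=0$, \eqref{cap} is the solution of \cite{Gautason,Gibson}.

\subsection{Wormholes}

The sphere need not shrink at all. A wall with two $S^4$ boundaries is impossible when $p$ is real. At the minimum of $|p_0|$, the inequality \eqref{CS} and $X>0$ would give $|u_0'|^2\le\sum|u_I'|^2$, which contradicts $p'\cdot p'=1+X$.

Such walls do exist if the dilaton is imaginary, as is familiar from axionic wormholes. We use the local solution of \cite{Gautason} and continue the coordinates $\ell_\pm$ of \eqref{IIBp} to complex values:
\be
\ell_\pm=\sqrt B\sinh\big(s\pm\tfrac{i}2\theta\big)\,,\qquad x=ms-y\,,\qquad B\cos\theta=1+m^2\,,
\ee
with $m$ and $y$ real and $0<\theta<\pi/2$. This solves \eqref{linear} for $\kappa=i$. The function $X=\frac B2(\cosh2s-\cos\theta)$ is positive everywhere, and $f=X-x^2$ is real.

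It remains to check that $M^2=\frac14f'^2-f$ is positive. The function $f$ is convex because $f''=4X+2$. Since $(M^2)'=2Xf'$, the minima of $M^2$ and $f$ occur at the same point, and $\min M^2=-\min f$. The solution is thus regular exactly when $f$ is negative somewhere, which is the opposite of the Janus condition. This means that $|y|$ exceeds the minimum of $\sqrt X-|m|s$.

With $j=B\sin\theta$ we have $X'^2=4X^2+4(1+m^2)X-j^2$, so the minimum lies at $4X^2+4X=j^2$. The regularity condition is
\be\label{wormhole}
\boxed{~|y|>\sqrt{\frac{\sqrt{1+j^2}-1}{2}}-\frac{|m|}{2}\arccosh\frac{m^2+\sqrt{1+j^2}}{\sqrt{(1+m^2)^2+j^2}}\,.~}
\ee
In this range the metric is real and smooth, and $E$ is non-degenerate because its Gram determinant is $X^2M^2$. We obtain a three-parameter family of wormholes with eight supercharges. They connect two copies of the $\cN=2^*$ theory on $S^4$ with real mass and boundary dilatons $\e^{2\varphi}=\e^{\pm i\theta}$. They exist for every $m$, including $m=0$. For comparison, the supersymmetric wormholes of \cite{AG} have flat slices, and the spherical axion wormholes of \cite{GS,HTV} are not supersymmetric.

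\section{Discussion}\label{sec:discussion}

We have reduced the curved domain wall equations of a class of half-maximal supergravities to the linear system \eqref{linear}, for any number of vector and tensor multiplets. This gave all regular Janus solutions of these models and their smooth spherical caps. Within type IIB supergravity it gave the exact regular range of the massive Janus family, its extension to Einstein--Maxwell slices, and a family of wormholes.

Our classification covers the Cartan-invariant sector of gaugings without massive vector multiplets, and we have not excluded further solutions in which charged scalars run. The reduction in Section~\ref{sec:EM} was verified for the bosonic fields only. The wormholes are regular as five-dimensional solutions with complex scalars. We have not examined their ten-dimensional uplift, nor whether they contribute to the gravitational path integral. It would also be interesting to derive the bound \eqref{bound} in field theory, since it does not depend on the matter content.

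Finally, one may ask whether the method extends to the $\cN=1^*$ theory. In the appendix we show that the three mass functions proposed in \cite{Gautason} obey a simple equation with a cubic source, and we identify exactly when this source vanishes. We have not been able to integrate the system otherwise. A similar obstruction in the equal-mass case is reported in \cite{Gibson}.

\appendix
\section{The six-scalar and ten-scalar models}\label{app}

We first embed the six-scalar model in the IIB model. Write vectors of $\V$ as $(x_0;p_0,p_1,x)$, where $x_0$ is the component along $\zeta$. The fields $t,z_1,z_3$ of \cite{Gautason} correspond to the frame $v_1=\Re Z$, $v_3=\Im Z$ and $v_2=(0;-i\cosh t,-i\sinh t,0)$, with
\be
Z=\frac{\big(z_1+z_3;\ 1-z_1z_3,\ -1-z_1z_3,\ z_1-z_3\big)}{2\sqrt{\Im z_1\Im z_3}}\,.
\ee
Using $\zeta_1+i\zeta_3=\zeta\cdot Z$ and $\xi_3-i\xi_1=Z\cdot\xi v_2$, with the dot product extended bilinearly, we find
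\be
3(W_3-iW_1)=-\frac{\e^{-4\alpha}(\e^{-t}z_1z_3-\e^t)+2i\e^{2\alpha}(z_1+z_3)}{2\sqrt{\Im z_1\Im z_3}}\,.
\ee
This is $-\e^{K/2}\mathcal W$ of \cite{Gautason} at $g=2$. On the trajectory \eqref{IIBp}, the relation $K_2=-\xi p$ gives $\e^{2t}=\ell_+/\ell_-$. Moreover \eqref{fXM} and \eqref{Xprime} give
\be
4(1-\mu^2)M^2=4X^2+\cJ^2-Y^2\,,\qquad Y=-2(1-\mu^2)x-\mu X'\,,
\ee
which reproduces the metric and the scalar $\alpha$ found there.

We now turn to the ten-scalar model \cite{BEKOP}, in the conventions of \cite{Gautason} with $g=2$ and $\kappa=1$. We denote the phase of the projector by $\vartheta$. To the pairings $(12|34)$, $(14|23)$ and $(13|24)$ we assign $h_1=\e^{2\alpha-2\beta}$, $h_2=\e^{2\alpha+2\beta}$ and $h_3=\e^{-4\alpha}$. We let $P_{ij}=2\e^{i\vartheta+K/2}h_az_iz_j$, where $a$ labels the pairing that contains $ij$, and $P=\sum_{i<j}P_{ij}$. The first mass function of \cite{Gautason} is $\mu_1=\Re(P_{12}-P_{34})/\Re(P_{12}+P_{34})$. The BPS equations, including the radial gravitino equation, give
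\be
\begin{aligned}
\partial_rA-i\e^{-A}&=\tfrac i3\bar P\,,&\qquad \partial_r\log h_1&=\tfrac{2i}3\bar P-2i(\bar P_{12}+\bar P_{34})\,,\\
\partial_rz_j&=-(\Im z_j)\bar P^{(j)}\,,& \partial_r\big(i\vartheta+\tfrac12K\big)&=-i\e^{-A}-\tfrac i2\textstyle\sum_j\bar P^{(j)}\,.
\end{aligned}
\ee
Here $\bar P^{(j)}$ is $\bar P$ with each explicit factor of $\bar z_j$ replaced by $z_j$. The imaginary parts of the first line give $\e^A\Re(P_{12}+P_{34})=-1$, so that $\e^A\Re P_{12}=-\frac12(1+\mu_1)$. With $\omega_j=z_j/\bar z_j$, adding the equations gives
\be
\partial_r\log(\e^AP_{12})=-\tfrac i2\Big[6\bar P_{12}+(2+\bar\omega_1+\bar\omega_2+\omega_3+\omega_4)\bar P_{34}+(\bar\omega_2+\omega_3)\bar P_{13}+\dots\Big]\,.
\ee
The dots stand for the three images of the last term under $1\leftrightarrow2$ and $3\leftrightarrow4$.

After multiplication by $P_{12}$, every term in the bracket is real except the second. Let $t_j=\Re z_j/\Im z_j$ and
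\be
Q(\tau)=(\tau+t_1)(\tau+t_2)(\tau-t_3)(\tau-t_4)\,.
\ee
The second term then becomes $\frac14h_1^2\big[6Q(i)-2i\,\partial_\tau Q(i)\big]$, whose imaginary part is $h_1^2\,\partial_\tau Q(0)$. Therefore
\be
\boxed{~\partial_r\mu_1=-\e^{A}h_1^2\,(c_1+c_2-c_3-c_4)\,,\qquad c_j=\prod_{k\ne j}t_k\,,~}
\ee
and likewise for the other two pairings. All three masses are conserved exactly when $c_1=c_2=c_3=c_4$. This means that either all four $t_j$ are equal, as in the $\SU(3)$-invariant Janus solution \cite{BGPSM}, or at least two of them vanish, as in the six-scalar model.

\end{document}
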